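\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{On Hsiang's conjecture for singular $O(p)\times O(q)$-invariant
constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Alencar, Garcia and Silva
Neto that exactly one $O(p)\times O(q)$-invariant hypersurface of given constant
mean curvature has a singularity at the origin. The inequality of arithmetic and
geometric means replaces the phase portrait analysis.
\end{abstract}

\section{Introduction}

Constant mean curvature hypersurfaces of $\mathbb{R}^{p+q}$ with
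$O(p)\times O(q)$ symmetry, $p,q\geq2$, were investigated by Hsiang
\cite{hsiang} in 1982. A curve $\gamma=(x,y)$ in the quadrant
$Q_1=\{x>0,\ y>0\}$ generates the hypersurface
\[
\{(U,V)\in\mathbb{R}^q\times\mathbb{R}^p:\ (|U|,|V|)\in\gamma\}.
\]
When $\gamma$ is parametrized by arc length, this hypersurface has mean
curvature $H$ if and only if
\begin{equation}\label{eq:cmc}
(p+q-1)H=x'y''-x''y'+(q-1)\frac{y'}{x}-(p-1)\frac{x'}{y}.
\end{equation}
Hsiang considered global solution curves, which are continued indefinitely in
both directions and may meet the boundary of $Q_1$ at cusps. He sorted them into
five types by the position of the cusps. A curve of the last type, Type E, has
the origin as its only cusp. It therefore consists of the origin and two
inextendable solutions in $Q_1$: an incoming one, $W^s$, and an outgoing one,
$W^u$. Hsiang proposed the following \cite[page 353]{hsiang}.

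\begin{conjecture}
Equation \eqref{eq:cmc} has a unique global solution curve of Type E.
\end{conjecture}

Alencar, Garcia and Silva Neto confirmed this in \cite[Theorem 1.1]{ags}. Our
aim is a simpler proof of their theorem. Define $\alpha_0\in(0,\pi/2)$ and the
ray $L$ by
\[
\tan\alpha_0=\sqrt{\frac{p-1}{q-1}},\qquad L=\{y=(\tan\alpha_0)x,\ x\geq0\}.
\]

\begin{theorem}\label{thm:1}
For each $H\neq0$, equation \eqref{eq:cmc} has exactly one global solution curve
$W^s\cup\{0\}\cup W^u$ with a cusp at the origin. It has the following
properties.
\begin{itemize}
\item[(i)] The hypersurface $\Sigma$ that it generates is singular at the
origin, and $\Sigma\setminus\{0\}$ is embedded and diffeomorphic to
$(\mathbb{R}\setminus\{0\})\times\mathbb{S}^{p-1}\times\mathbb{S}^{q-1}$.
\item[(ii)] The curves $W^u$ and $W^s$ are real analytic up to the origin, where
they are tangent to $L$. If both are oriented away from the origin, their
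curvatures there are
\[
k_u=\frac{2H(p+q-1)}{3p+3q-4}\qquad\text{and}\qquad k_s=-k_u.
\]
\end{itemize}
\end{theorem}

The first step of the proof already settles the minimal case, which is
\cite[Theorem 1.2]{ags} and, for $p=q$, \cite[Theorem 4.1]{alencar}.

\begin{theorem}\label{thm:2}
For $H=0$, every solution of \eqref{eq:cmc} that tends to the origin lies on
$L$. Hence the only invariant minimal hypersurface whose profile curve has a
cusp at the origin is the cone
\[
C=\{(U,V)\in\mathbb{R}^q\times\mathbb{R}^p:\ (q-1)|V|^2=(p-1)|U|^2\}.
\]
\end{theorem}

\begin{remark}
The difficulty in Theorem \ref{thm:1} is that a solution might reach the origin
tangentially to an axis, or with no limiting direction. The proof in \cite{ags}
blows up the origin and determines the global phase portrait of a planar field
with six singular points. It then applies invariant manifold theory at two
hyperbolic points and along four normally hyperbolic lines.

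The closest earlier work is that of Kenmotsu and Nagasawa \cite{kn} and Nagasawa
\cite{nagasawa}, who continue solutions through the origin for any continuous
prescribed mean curvature. The existence of the limiting tangent is
\cite[Proposition 4.1]{nagasawa}. It is obtained there from a series of lemmas
on the upper and lower limits of $y/x$ and $y'/x'$.

Here the difficulty is removed by one differential inequality
(Proposition \ref{prop:estimate}), which gives the limiting tangent together
with a linear rate. That rate is exactly what a contraction argument needs.
\end{remark}

\begin{remark}
Several ingredients are not new. Banach's theorem with a norm of the form
$\sup|f(t)/t|$ is applied to singular initial value problems for \eqref{eq:cmc}
in \cite{kn,nagasawa}. The identity in \eqref{eq:flux} is a first variation
formula for the orbital volume $x^{q-1}y^{p-1}$ of Hsiang and Lawson \cite{hl},
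and the inequality of the means is a familiar tool for such monomial weights;
see \cite{cr}. The function $J$ in Proposition \ref{prop:global} is the
classical first integral for rotational hypersurfaces. Its use as a monotone
quantity goes back, as far as we know, to \cite{hsiang}. No result of these
papers is assumed below.
\end{remark}

\section{Proof of Theorem \ref{thm:1}}

Put
\[
a=q-1,\quad b=p-1,\quad m=a+b\geq2,\quad h=(p+q-1)H,\quad
e=(\cos\alpha_0,\sin\alpha_0),
\]
so that $\cos^2\alpha_0=a/m$ and $\sin^2\alpha_0=b/m$. In terms of the angle
$\theta$ of the unit tangent, \eqref{eq:cmc} reads
\begin{equation}\label{eq:system}
x'=\cos\theta,\qquad y'=\sin\theta,\qquad
\theta'=h+b\,\frac{\cos\theta}{y}-a\,\frac{\sin\theta}{x}.
\end{equation}
An \emph{$h$-branch} is a curve $\gamma=(x,y):(t_0,t_1)\to Q_1$ that solves
\eqref{eq:system} and tends to the origin as $t\downarrow t_0$. We allow
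$t_0=-\infty$ and assume nothing about the behavior of $\theta$. Reversing the
orientation of a curve changes $h$ into $-h$. Thus $W^u$ is a maximal
$h$-branch, and $W^s$, traversed backwards, is a maximal $(-h)$-branch.

\begin{proposition}\label{prop:estimate}
Let $h\in\mathbb{R}$. For every $h$-branch, $t_0$ is finite. If we normalize
$t_0=0$, then
\begin{equation}\label{eq:estimate}
|\gamma'(t)-e|\leq|h|\,t\qquad\text{for all }t\in(0,t_1).
\end{equation}
\end{proposition}

\begin{proof}
Let
\[
\psi=\theta-\alpha_0,\qquad
\rho=\Big(\frac{x}{\cos\alpha_0}\Big)^{a/m}\Big(\frac{y}{\sin\alpha_0}\Big)^{b/m}.
\]
The inequality of arithmetic and geometric means, with weights $a/m$ and $b/m$,
gives both
\[
\rho^2\leq x^2+y^2\qquad\text{and}\qquad
a\,\frac{\cos\alpha_0}{x}+b\,\frac{\sin\alpha_0}{y}\geq\frac{m}{\rho}.
\]
Since $(\rho^m)'=\rho^m(a\cos\theta/x+b\sin\theta/y)$, it follows from
\eqref{eq:system} and the addition formulas that
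\begin{equation}\label{eq:flux}
\begin{aligned}
(\rho^m\cos\psi)'
&=\rho^m\Big(a\,\frac{\cos\alpha_0}{x}+b\,\frac{\sin\alpha_0}{y}-h\sin\psi\Big)\\
&\geq\rho^{m-1}\big(m-|h|\,\rho\,|\sin\psi|\big).
\end{aligned}
\end{equation}
Suppose that $|h|\rho<m$ on $(t_0,\tau]$, as is the case for $\tau$ near $t_0$.
On this interval $\rho^m\cos\psi$ increases strictly from $0$. So
$u=(\rho^m\cos\psi)^{1/m}$ satisfies $0<u\leq\rho$, and dividing \eqref{eq:flux}
by $mu^{m-1}$ yields
\begin{equation}\label{eq:u}
u'\geq1-\frac{|h|}{m}\,\rho\,|\sin\psi|.
\end{equation}
The right side tends to $1$ as $t\downarrow t_0$ and $u$ is positive, so $t_0$
is finite. With $t_0=0$ we have $\rho\leq|\gamma|\leq t$.

Now fix any $\tau\in(0,t_1)$. If $|h|\tau\geq2$, then \eqref{eq:estimate} is
trivial at $\tau$. Otherwise $|h|\rho<2\leq m$ on $(0,\tau]$, and \eqref{eq:u}
holds there. Let $M=\sup_{(0,\tau]}|\gamma'-e|\leq2$. Integrating \eqref{eq:u}
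with $\rho\leq t$ and $|\sin\psi|\leq M$, we find for $t\leq\tau$ that
\[
t\,(\cos\psi)^{1/m}\geq u\geq t\Big(1-\frac{|h|Mt}{2m}\Big)>0.
\]
Bernoulli's inequality gives $\cos\psi\geq1-|h|Mt/2$, that is,
$|\gamma'-e|^2=2-2\cos\psi\leq|h|Mt$. Hence $M^2\leq|h|M\tau$, and
$M\leq|h|\tau$.
\end{proof}

From now on, all branches start at $t_0=0$.

\begin{proposition}\label{prop:local}
For each $h\in\mathbb{R}$ there is exactly one maximal $h$-branch. It extends
analytically across $t=0$, with $\gamma'(0)=e$ and $\theta'(0)=2h/(3m+2)$.
\end{proposition}

\begin{proof}
By \eqref{eq:estimate}, after adding a multiple of $2\pi$ to $\theta$, every
$h$-branch satisfies
\begin{equation}\label{eq:ball}
|\theta(t)-\alpha_0|\leq2|h|\,|t|
\end{equation}
for small $t$. Let $B$ be the set of continuous real functions on $[0,\delta]$
that satisfy \eqref{eq:ball}. It is complete for the distance
$\sup_{t\neq0}|\theta(t)-\tilde\theta(t)|/|t|$. The curve is recovered from
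$\theta$ by
\[
\gamma(t)=t\,z(t),\qquad
z(t)=\int_0^1\big(\cos\theta(st),\sin\theta(st)\big)\,ds,
\]
and the last equation of \eqref{eq:system} becomes
\begin{equation}\label{eq:theta}
t\theta'+m(\theta-\alpha_0)=ht+G(\theta,z),
\end{equation}
where $G(\theta,z)=m(\theta-\alpha_0)+b\cos\theta/z_2-a\sin\theta/z_1$. At the
point $(\alpha_0,e)$,
\begin{equation}\label{eq:G}
G=0,\qquad\partial_\theta G=0,\qquad\nabla_zG=m(\sin\alpha_0,-\cos\alpha_0).
\end{equation}
For $\theta\in B$, the pair $(\theta,z)$ stays within $O(\delta)$ of this point,
uniformly in $\theta$. In particular $\gamma(t)\in Q_1$ for $0<t\leq\delta$ if
$\delta$ is small. Multiplying by $t^{m-1}$ and integrating shows that
$\theta\in B$ solves \eqref{eq:theta} if and only if it is a fixed point of
\[
(\Phi\theta)(t)=\alpha_0+\frac{ht}{m+1}
+\int_0^1s^{m-1}G\big(\theta(st),z(st)\big)\,ds.
\]

Let $\theta,\tilde\theta\in B$ be at distance $d$. Then
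$|z-\tilde z|\leq d|t|/2$. By \eqref{eq:G} and the mean value inequality, for all
small $\delta$,
\begin{equation}\label{eq:lip}
|G(\theta,z)-G(\tilde\theta,\tilde z)|
\leq\Big(\frac m2+O(\delta)\Big)d\,|t|\leq\frac{m+1}{2}\,d\,|t|.
\end{equation}
So $\Phi\theta$ and $\Phi\tilde\theta$ are at distance at most $d/2$. The set
$B$ is the ball of radius $2|h|$ about the constant $\alpha_0$, and $\Phi$ moves
its center by $|h|/(m+1)\leq|h|$. Thus $\Phi$ is a contraction of $B$ into
itself. Its unique fixed point gives an $h$-branch, and every $h$-branch agrees
with this one near $0$. Since \eqref{eq:system} is regular in $Q_1$, the maximal
$h$-branch is unique.

The same argument applies to the holomorphic functions that satisfy
\eqref{eq:ball} on the complex disc $|t|<\delta$. The only change is a factor
$1+O(\delta)$ in the bound for $|z-\tilde z|$, which does not affect
\eqref{eq:lip}. Hence the iterates $\Phi^n\alpha_0$ converge uniformly on a
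disc, and their limit $\theta$ is analytic at $0$.

Finally, let $k=\theta'(0)$. Then $z'(0)=\frac k2(-\sin\alpha_0,\cos\alpha_0)$.
Differentiating \eqref{eq:theta} at $0$ and using \eqref{eq:G} gives
$(m+1)k=h-mk/2$, so $k=2h/(3m+2)$.
\end{proof}

It remains to follow the branch away from the origin. Part (b) below is needed
only for embeddedness.

\begin{proposition}\label{prop:global}
Let $h>0$. The maximal $h$-branch
\begin{itemize}
\item[(a)] is defined on $(0,\infty)$, with $y'>0$ and $y\to\infty$;
\item[(b)] lies strictly above $L$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:system},
\[
J=x^a\sin\theta-\frac{h\,x^{a+1}}{a+1}\qquad\text{satisfies}\qquad
J'=\frac{b\,x^a\cos^2\theta}{y}\geq0,
\]
with strict inequality for small $t$. As $J(0)=0$, we get $J>0$ for $t>0$.
Therefore $y'=\sin\theta>hx/(a+1)>0$, and also $x^a>J$. After any positive time,
$x$, $y$ and $y'$ are thus bounded below by positive constants, and the right
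side of \eqref{eq:system} is bounded. This proves (a).

(b) Since $\theta'(0)>0$, there is a maximal interval $(0,t_*)$ on which
$\alpha_0<\theta<\pi/2$. On it the curve moves away from $L$ on the upper side,
so $ay^2>bx^2$. We are done if $t_*=\infty$, so assume $t_*<\infty$.
Differentiating \eqref{eq:system} gives
\[
(x^ay^b\theta')'=x^ay^b\sin\theta\cos\theta\Big(\frac a{x^2}-\frac b{y^2}\Big)>0
\quad\text{on }(0,t_*).
\]
Hence $\theta'>0$ on $(0,t_*]$. It follows that $\theta(t_*)=\pi/2$ and
$h-a/x_*=\theta'(t_*)>0$, where $x_*=x(t_*)$. The function
$g(x)=x^a-hx^{a+1}/(a+1)$ is therefore strictly decreasing on $[x_*,\infty)$.
For $t\geq t_*$ we have
\[
g(x(t))\geq J(t)\geq J(t_*)=g(x_*),
\]
so $x(t)\leq x_*$. Since $y$ increases, the curve stays above $L$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:1}]
Reversing the orientation if necessary, assume $h>0$. By Proposition
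\ref{prop:local}, applied to $h$ and to $-h$, there is exactly one choice for
$W^u$ and exactly one for $W^s$. They are analytic up to the origin and tangent
to $L$ there, with curvatures $\pm2h/(3m+2)$. Since $3m+2=3p+3q-4$, this gives
uniqueness and (ii).

By Proposition \ref{prop:global}, $W^u$ is a graph over the whole positive
$y$-axis and lies in $Q_1$ above $L$. Exchanging $(x,a)$ with $(y,b)$ and
replacing $\theta$ by $\pi/2-\theta$ changes $h$ into $-h$ in \eqref{eq:system}.
So $W^s$ is a graph over the whole positive $x$-axis and lies in $Q_1$ below
$L$. Thus $W^s\cup\{0\}\cup W^u$ is a global solution curve with no cusp other
than the origin, and its arc length parametrization embeds
$\mathbb{R}\setminus\{0\}$ in $Q_1$. Consequently
$(t,\xi,\eta)\mapsto(x(t)\eta,\,y(t)\xi)$ is an embedding of
$(\mathbb{R}\setminus\{0\})\times\mathbb{S}^{p-1}\times\mathbb{S}^{q-1}$ with
image $\Sigma\setminus\{0\}$. The origin is singular because the tangent cone of
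$\Sigma$ there is $C$, which is not a hyperplane. This proves (i).
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Orient the solution away from the origin. For $h=0$, estimate
\eqref{eq:estimate} says that $\gamma'\equiv e$, so $\gamma(t)=te$. Conversely,
this ray solves \eqref{eq:system} because $b\cot\alpha_0=a\tan\alpha_0$, and it
generates $C$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{alencar}
H. Alencar, \emph{Minimal hypersurfaces of $\mathbb{R}^{2m}$ invariant by
$SO(m)\times SO(m)$}, Trans. Amer. Math. Soc. \textbf{337} (1993), 129--141.

\bibitem{ags}
H. Alencar, R. Garcia and G. Silva Neto, \emph{On $O(p)\times O(q)$-invariant
constant mean curvature hypersurfaces with singularity}, arXiv:2402.09616
(2024).

\bibitem{cr}
X. Cabr\'e and X. Ros-Oton, \emph{Sobolev and isoperimetric inequalities with
monomial weights}, J. Differential Equations \textbf{255} (2013), 4312--4336.

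\bibitem{hsiang}
W.-Y. Hsiang, \emph{Generalized rotational hypersurfaces of constant mean
curvature in the Euclidean spaces. I}, J. Differential Geom. \textbf{17} (1982),
337--356.

\bibitem{hl}
W.-Y. Hsiang and H. B. Lawson, Jr., \emph{Minimal submanifolds of low
cohomogeneity}, J. Differential Geom. \textbf{5} (1971), 1--38.

\bibitem{kn}
K. Kenmotsu and T. Nagasawa, \emph{On the global existence of generalized
rotational hypersurfaces with prescribed mean curvature in the Euclidean
spaces. I}, arXiv:1307.3068 (2013).

\bibitem{nagasawa}
T. Nagasawa, \emph{On the global existence of generalized rotational
hypersurfaces with prescribed mean curvature in the Euclidean spaces, II},
arXiv:1307.3082 (2013).

\end{thebibliography}

\end{document}
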